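\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\q}{\mathfrak q}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\push}{push}
\DeclareMathOperator{\ind}{index}

\title[Transversally elliptic symbols]{Transversally elliptic symbols: generators, relations and stable homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
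\begin{abstract}
For a compact Lie group $G$ acting on a manifold $M$, we show that $T^*_GM$ has the equivariant stable homotopy type of a Thom space over the set of pairs $(u,x)$ where $u\in\g$ vanishes at $x$. For $G$ connected and $M$ a compact Hamiltonian manifold or a linear representation, we deduce a presentation of the integral equivariant $K$-theory of $T^*_GM$, with all its syzygies, in terms of fixed point sets. This gives a fixed point formula for the index of every transversally elliptic symbol on $M$. For tori, we split $T^*_GM$ stably, and we extend the computations of De Concini, Procesi and Vergne to a class of cohomology theories which includes equivariant cobordism.
\end{abstract}
\maketitle

\section{Introduction}
Let a compact Lie group $G$, with Lie algebra $\g$, act on a manifold $M$. The covectors conormal to the orbits form a closed subset $T^*_GM$ of $T^*M$, usually singular. The symbol of a transversally elliptic operator defines a class in $K_{G,c}(T^*_GM)$, the equivariant $K$-theory with compact supports, and this class determines the index \cite{At}. One would therefore like to know this group.

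Much is known when $G$ is abelian. Atiyah and Singer decomposed the group according to the dimension of the orbits, and found generators for a linear representation \cite{At}. In the linear case De Concini, Procesi and Vergne identified it with a module of partition functions \cite{dpv1}, and identified the corresponding cohomology group with a module of splines \cite{dpv2}. See also \cite{P2}, \cite{CM}. For a nonabelian group, the reduction to a maximal torus in \cite{At} allows one to compute indices, but we know of no description of the group of symbols in the literature, even for linear representations.

In this paper we give one. Let $G$ be connected, with maximal torus $T$. The stabilizers of the points of $M$ lead to a subdivision of the Weyl chamber into cones $\sigma$. Each cone has a centralizer $G_\sigma$ and a fixed point set $M^\sigma$. We write $F$ for the open cones. Our main result, Theorem \ref{main}, states that if $M$ is \emph{any compact Hamiltonian $G$-manifold, or any complex representation}, there is an exact sequence
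\begin{multline}\label{seq}
0\to K^*_{G,c}(M)\to\bigoplus_{\dim\sigma=1}K^*_{G_\sigma,c}(M^\sigma)\to\bigoplus_{\dim\sigma=2}K^*_{G_\sigma,c}(M^\sigma)\to\cdots\\
\cdots\to\bigoplus_{F}K^*_{T,c}(M^T)\to K^*_{G,c}(T^*_GM)\to0 .
\end{multline}
Here we assume that the half sum $\rho$ of the positive roots is a character; otherwise the terms carry a twist. No prime is inverted, and there is no hypothesis on stabilizers or on torsion. The last map pushes a symbol along a vector field, as in \cite{At}, and then induces from $T$ to $G$. All other maps are signed sums of restrictions.

Thus every transversally elliptic symbol on $M$ comes from the fixed points of $T$, and every relation among these symbols comes from a wall. The index is then a sum of expansions of Atiyah--Segal--Singer fixed point terms (Corollary \ref{range}). In rational cohomology, for $M$ compact and oriented, the analogous sequence is exact if and only if $M$ is equivariantly formal (Theorem \ref{coh}). For an arbitrary $M$ we obtain only a spectral sequence.

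The starting point, in Section 2, holds for all $G$ and $M$. We show that $T^*_GM$ can be replaced, in every equivariant cohomology theory, by a vector bundle over the \emph{inertia space} $IM\subset\g\times M$. This space has two projections. For a torus, the projection to $M$ shows that the decomposition of Atiyah and Singer comes from a stable splitting of the space itself (Theorem \ref{split}). The projection to $\g$, which is not visible on $T^*_GM$, produces the complex \eqref{seq}. Section 3 proves a general exactness theorem, and Section 4 applies it.

In Section 5 we return to the representations $M_X$ of a torus studied in \cite{dpv1}, \cite{dpv2}. We compute the groups attached to the open sets $M_{X,\geq i}$ by one argument valid in cohomology, $K$-theory and equivariant cobordism. We also obtain the minimal free resolution of the spline module $\tilde{\mathcal G}(X)$.

Two ideas are borrowed. The half-space used in Section 2 is the kernel of the Fourier--Sato transform \cite[\S3.7]{KS}. A similar exchange between a complex moment map and stabilizers underlies the applications of dimensional reduction \cite{Da}. The use of depth in Section 3 follows the acyclicity lemma \cite{PSz} and the proof of the Atiyah--Bredon sequence (\cite[Lecture 7]{At}, \cite{AFP}, and \cite{Fr} for nonabelian groups). That sequence is a different one: its terms are relative groups of the orbit filtration, and it does not involve $T^*_GM$.

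\section{The inertia space}
\subsection{Conventions}
Our manifolds are smooth semialgebraic invariant submanifolds of linear representations. Every compact $G$-manifold has such a model \cite{Ka}. The spaces $Z$ built from them are locally compact and semialgebraic, so their one point compactifications $Z^+$, and the closed pairs among these, are finite $G$-CW complexes \cite{PS}.

For a cohomology theory $E$, represented by a $G$-spectrum, we set $E^*_{G,c}(Z)=\tilde E^*_G(Z^+)$. Classes pull back under proper maps and extend by zero from open subsets. Also $E^*_{G,c}(G\times_HZ)=E^*_{H,c}(Z)$.

\subsection{A duality}
For $u\in\g$, let $v_u$ be the corresponding vector field on $M$. The moment map $\mu:T^*M\to\g^*$ is given by $\mu(x,\xi)(u)=\langle\xi,v_u(x)\rangle$, and $T^*_GM=\mu^{-1}(0)$.

\begin{definition}
The \emph{inertia space} of $M$ is
$$IM:=\{(u,x)\in\g\times M\mid v_u(x)=0\}.$$
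If $N$ is an equivariant vector bundle on $M$, we denote by $I_N$ the total space of its pull back to $IM$.
\end{definition}

Both $\g\times T^*_GM$ and $I_{T^*M}$ are closed subsets of
$$P:=\{(u,x,\xi)\in\g\times T^*M\mid\langle\xi,v_u(x)\rangle\geq0\}.$$

\begin{theorem}\label{dual}
The inclusions
$$(\g\times T^*_GM)^+\longrightarrow P^+\longleftarrow (I_{T^*M})^+$$
are stable $G$-homotopy equivalences. In particular, for every theory $E$,
$$E^*_{G,c}(\g\times T^*_GM)\cong E^*_{G,c}(I_{T^*M}).$$
\end{theorem}
\begin{proof}
The complement of $\g\times T^*_GM$ in $P$ fibers over the open set $\{\mu\neq0\}$ of $T^*M$. Its fiber is the closed half-space $\{u\mid\mu(x,\xi)(u)\geq0\}$. The complement of $I_{T^*M}$ fibers over $(\g\times M)\setminus IM$. Its fiber is the closed half-space of $T^*_xM$ defined by $v_u(x)\neq0$.

Using invariant metrics, each complement is therefore equivariantly homeomorphic to a product $Z\times[0,\infty)$. The compactification $Z^+\wedge[0,\infty]$ of such a product is $G$-contractible. So both inclusions have contractible cofiber.
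\end{proof}

If $E$ has a Thom isomorphism for $\g\times\g=\g\otimes\mathbb C$, we get
\begin{equation}\label{twist}
E^*_{G,c}(T^*_GM)\cong E^{*+2\dim G}_{G,c}(I_N),\qquad N=T^*M\times\g .
\end{equation}

\subsection{The case of a torus}
Let $G=T$ be a torus with Lie algebra $\ft$. Only finitely many subspaces $\h\subset\ft$ occur as the Lie algebra $\ft_x$ of a stabilizer. We set $M_\h:=\{x\mid\ft_x=\h\}$, and write $M_{\geq i}$ for the open union of the orbits of dimension at least $i$.

\begin{theorem}\label{split}
There is a stable $T$-homotopy equivalence
$$(T^*_TM)^+\simeq\bigvee_\h\,(T^*_TM|_{M_\h})^+ .$$
In every theory $E$, extension by zero identifies $E^*_{T,c}(T^*_TM_{\geq i})$ with the sum of the summands for which $\operatorname{codim}\h\geq i$.
\end{theorem}
\begin{proof}
In each $\h$ choose an open ball $B_\h$ which meets none of the subspaces $\ft_y\subsetneq\h$. We claim that $B_\h\times M_\h$ is open in $IM$. Let $(u,x)$ belong to it, and let $(u',y)\in IM$ be close to $(u,x)$. Then $u'\in\ft_y\subset\h$. Hence $u'\in B_\h$, and this forces $\ft_y=\h$.

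The sets $U_\h:=B_\h\times T^*M|_{M_\h}$ are thus disjoint and open in $I_{T^*M}$, and we have a collapse map $(I_{T^*M})^+\to\bigvee_\h U_\h^+$. It respects the filtration by the dimension of the orbits. On the successive quotients it is a wedge of collapse maps
$$(\h\times T^*M|_{M_\h})^+\to(B_\h\times T^*M|_{M_\h})^+,$$
which are equivalences. So it is a stable equivalence.

Over $M_\h$, the moment map is a surjection of vector bundles onto the trivial bundle with fiber $(\ft/\h)^*$. Hence $U_\h\cong\ft\times T^*_TM|_{M_\h}$, and we conclude by Theorem \ref{dual}. The same construction, with the same balls, applies to $M_{\geq i}$. This gives the last statement.
\end{proof}

\begin{remark}
The corresponding splitting fails for $G=SU(2)$ acting on $V=\mathbb H^2$. Here $(IV)^+=S^\g\cup_{S^0}S^V$, and $S^\g$ is the part lying over the origin of $V$. A stable retraction onto $S^\g$ would extend $S^0\to S^\g$ over $S^V$. The stable cohomotopy Euler class of the adjoint bundle on $S(V)/G=S^4$ would then vanish. But this class is given by the Hopf map, and is not zero.
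\end{remark}

\section{A complex of fixed point sets}
\subsection{Faces}
From now on $G$ is connected. We fix a maximal torus $T$ of dimension $s$, with Weyl group $W$ and closed Weyl chamber $\ft_+$.

\begin{definition}
A finite list $X$ of nonzero characters of $T$, spanning $\ft^*$, is \emph{adapted} to $M$ if the arrangement of the hyperplanes $a^\perp$, $a\in X$, has the following properties: it is $W$-stable, it contains the root hyperplanes, and every $\ft_x$ is an intersection of some of its hyperplanes.
\end{definition}

Such lists exist, since the $\ft_x$ are rational and finite in number. We fix one. The arrangement divides $\ft$ into relatively open convex cones, its \emph{faces}. We orient them, giving all open faces the same orientation. Let $\Sigma^+_p$ be the set of faces of dimension $p$ contained in $\ft_+$.

The centralizer of $u\in\ft$ and the zero set of $v_u$ depend only on the face $\sigma$ containing $u$. We denote them by $G_\sigma$ and $M^\sigma$. For an open face $F$ we have $G_F=T$ and $M^F=M^T$. Given an equivariant vector bundle $N$ on $M$, set
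$$N_\sigma:=N|_{M^\sigma},\qquad Z_\sigma:=G\times_{G_\sigma}N_\sigma .$$
For $\sigma\subset\bar\tau$ there is a natural proper map $Z_\tau\to Z_\sigma$. We define two complexes, in degrees $0\leq p\leq s$, by
$$C^p:=\bigoplus_{\sigma\in\Sigma^+_p}E^*_{G,c}(Z_\sigma)=\bigoplus_{\sigma\in\Sigma^+_p}E^*_{G_\sigma,c}(N_\sigma),\qquad D^p:=\bigoplus_{\sigma\in\Sigma^+_p}E^*_{T,c}(Z_\sigma).$$
The component of the differential from $\sigma$ to $\tau$ is the pull back, multiplied by the incidence number $[\sigma:\tau]$.

\begin{proposition}\label{ss}
The complexes $C$ and $D$ are the first pages of spectral sequences converging to $E^*_{G,c}(I_N)$ and $E^*_{T,c}(I_N)$.
\end{proposition}
\begin{proof}
Consider the projection $I_N\to\g/G=\ft_+$, and filter $I_N$ by the inverse images of the unions of the faces of dimension at most $p$. The map
$$\bar\tau\times Z_\tau\to I_N,\qquad (u,[g,n])\mapsto(gu,gn),$$
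is proper. It is a homeomorphism of $\tau\times Z_\tau$ onto the inverse image of $\tau$, which gives the terms. Over a face $\sigma$ of $\bar\tau$ it is the natural map $\sigma\times Z_\tau\to\sigma\times Z_\sigma$. Naturality of the connecting homomorphism then gives the differential.
\end{proof}

\subsection{Regular modules}
We now assume that $E$ is \emph{complex stable}. By this we mean that it is a homotopy commutative ring theory, with Thom classes for the complex representations of the closed subgroups of $G$. A character $a$ of $T$ then has an Euler class $e_a$ in the commutative ring $R:=E^{\rm even}_T(pt)$. In cohomology $e_a=a$, and in $K$-theory $e_a=1-e^a$ up to a unit.

\begin{definition}
An $R$-module $Q$ is \emph{regular} if, for all linearly independent characters $a_1,\dots,a_k$, multiplication by $e_{a_k}$ is injective on $Q/(e_{a_1},\dots,e_{a_{k-1}})Q$.
\end{definition}

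Extensions and localizations of regular modules are regular.

\begin{lemma}\label{bruhat}
Suppose that $E^*_{T,c}(N_\tau)$ is regular for every face $\tau\subset\ft$. Then $E^*_{T,c}(Z_\sigma)$ is an iterated extension of shifts of the modules $E^*_{T,c}(N_{w\sigma})$, $w\in W$. In particular it is regular.
\end{lemma}
\begin{proof}
Order the Schubert cells $O_1,O_2,\dots$ of $G/G_\sigma$ by increasing dimension. Let $Z_j\subset Z_\sigma$ be the closed set lying over the first $j$ cells. As a $T$-space, $O_j$ is a sum of root spaces, with origin a fixed point $wG_\sigma$. It is $T$-contractible, so $Z_j\setminus Z_{j-1}\cong O_j\times N_{w\sigma}$. Consider extension by zero, followed by restriction to the fiber over the origin:
$$E^*_{T,c}(O_j\times N_{w\sigma})\to E^*_{T,c}(Z_j)\to E^*_{T,c}(N_{w\sigma}).$$
Under the Thom isomorphism this is multiplication by a product of Euler classes of roots, which is injective. So the first map is injective, and the long exact sequence of $(Z_j,Z_{j-1})$ breaks into short exact sequences.
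\end{proof}

\subsection{Localization}
Let $\q$ be a prime ideal of $R$. Set
$$\Gamma:=\{a\mid e_a\in\q\},\qquad A:=\bigcap_{a\in\Gamma}\ker a\subset T .$$
The Lie algebra $\fa$ of $A$ is the annihilator of $\Gamma$. Let $H\supset T$ be the identity component of the centralizer of $A$. It acts on the vector bundle $N^A\to M^A$, and $X$ is adapted to the $H$-manifold $M^A$. We write $\ft'_+$, $Z'_\tau$, $D'$ for the Weyl chamber, the spaces and the complex attached to $(H,N^A)$.

Call a sublist $X'\subset X$ \emph{sufficient} at $\q$ if its arrangement contains the root hyperplanes of $H$, and each $\ft_x$ with $x\in M^A$ is an intersection of its hyperplanes. All these subspaces contain $\fa$, so $X\cap\fa^\perp$ is sufficient.

If $X'$ is sufficient, then $\ft'_+$ is a union of faces of $X'$, and $Z'_\tau$ depends only on the face $\phi$ of $X'$ containing $\tau$. We set $Q_\phi:=E^*_{T,c}(Z'_\tau)_\q$.

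\begin{lemma}\label{loc}
Let $X'$ be sufficient at $\q$, and let $J$ be an ideal of $R$. Then $D_\q/JD_\q$ has the same cohomology as a complex whose term of degree $p$ is
$$\bigoplus_{\phi\subset\ft'_+,\ \dim\phi=p}Q_\phi/JQ_\phi .$$
In particular it has no cohomology in degrees less than $s-\dim\langle X'\rangle$.
\end{lemma}
\begin{proof}
If a closed subgroup $B\subset T$ does not contain $A$, some character $a$ is trivial on $B$ but not on $A$. Then $e_a\notin\q$, and $e_a$ annihilates $E^*_T(T/B)$. By induction on cells, restriction to the fixed points of $A$ is an isomorphism after localization at $\q$.

The fixed set $(I_N)^A$ is the space $I_{N^A}$ for the group $H$. Since the arrangement is $W$-stable, the filtration of $I_N$ in Proposition \ref{ss} induces that of $I_{N^A}$. Hence $D_\q\cong D'_\q$ as complexes.

Filter $D'_\q/JD'_\q$ by the subcomplexes formed by those $\tau$ which lie in a face $\phi$ of dimension at least $p$. The associated graded complex is a direct sum over the faces $\phi\subset\ft'_+$. The summand for $\phi$ is the cellular cochain complex of the cells $\tau\subset\phi$, with constant coefficients $Q_\phi/JQ_\phi$. It computes the cohomology with compact supports of $\phi\cong\mathbb R^{\dim\phi}$, which is $Q_\phi/JQ_\phi$ in degree $\dim\phi$. So the spectral sequence of this filtration has a single row, and this row is the required complex. Finally $\dim\phi\geq s-\dim\langle X'\rangle$ for every $\phi$.
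\end{proof}

\begin{lemma}\label{depth}
Suppose that the modules $D^p$ are regular. Let $i$ be the lowest degree in which $D$ has cohomology, let $h\in H^i(D)$ be nonzero, and let $\q$ be a prime minimal over the annihilator of $h$. If $X'$ is sufficient at $\q$, then
$$i\geq s+\operatorname{codim}\fa-\dim\langle X'\rangle .$$
\end{lemma}
\begin{proof}
Set $k=\operatorname{codim}\fa$. Choose linearly independent $a_1,\dots,a_k\in\Gamma$, and let $J_j=(e_{a_1},\dots,e_{a_j})$. The image of $h$ in $H^i(D_\q)$ is nonzero. By minimality of $\q$, it is killed by a power of each $e_{a_j}$. So $H^i(D_\q)$ contains a nonzero element killed by $J_k$.

Put $D_j=D_\q/J_jD_\q$. By regularity we have exact sequences of complexes
$$0\to D_j\xrightarrow{\,e_{a_{j+1}}\,}D_j\to D_{j+1}\to0 .$$
Their long exact sequences show, by induction on $j$, that $D_j$ has no cohomology below degree $i-j$, and that $H^{i-j}(D_j)$ is isomorphic to the submodule of $H^i(D_\q)$ killed by $J_j$. Hence $H^{i-k}(D_k)\neq0$. Lemma \ref{loc} now gives $i-k\geq s-\dim\langle X'\rangle$.
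\end{proof}

\subsection{Exactness}
We say that $E$ satisfies the \emph{splitting principle} if the restriction $E^*_{G,c}(Z)\to E^*_{T,c}(Z)$ has a left inverse natural in $Z$. This is automatic when $G=T$. For every connected $G$ it holds in rational cohomology, and in integral $K$-theory \cite[Proposition 4.9]{At2}.

\begin{theorem}\label{exact}
Let $E$ be complex stable and satisfy the splitting principle. Suppose that $E^*_{T,c}(N_\sigma)$ is regular for every face $\sigma\subset\ft$. Then the sequence
$$0\to C^0\to C^1\to\cdots\to C^s\to E^{*+s}_{G,c}(I_N)\to0$$
is exact. The last map is extension by zero from the open sets $F\times Z_F$.
\end{theorem}
\begin{proof}
The $D^p$ are regular by Lemma \ref{bruhat}. Apply Lemma \ref{depth} with $X'=X\cap\fa^\perp$. As $\dim\langle X'\rangle\leq\operatorname{codim}\fa$, we find that $D$ has no cohomology below degree $s$. By the splitting principle $C$ is a retract of $D$, so the same holds for $C$. The spectral sequence of Proposition \ref{ss} is then concentrated in the column $s$ from its second page on, and the claim follows.
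\end{proof}

Let us call $E$ \emph{even} if $E^{\rm odd}_B(pt)=0$ for all closed subgroups $B\subset T$. Rational cohomology and $K$-theory are even. So is tom Dieck's equivariant complex cobordism \cite{Co}.

\begin{proposition}\label{cases}
Let $N$ be $T^*M$ or $T^*M\times\g$. The modules $E^*_{T,c}(N_\sigma)$ are regular in each of the following cases.

a) $M$ is a real linear representation and $E$ is even.

b) $M$ is a compact Hamiltonian $G$-manifold and $E$ is $K$-theory.

c) $M$ is compact, oriented and equivariantly formal, and $E$ is rational cohomology.
\end{proposition}
\begin{proof}
Every real representation of $T$ is the sum of a trivial one and a complex one. So we may drop the factor $\g$.

a) Here $N_\sigma$ is a representation of $T$, so it suffices to treat $E^*_T(pt)$. For independent characters $a_1,\dots,a_k$, let $B_j=\ker a_1\cap\dots\cap\ker a_j$. Then $a_j$ identifies $B_{j-1}/B_j$ with the unit circle. By evenness, the Gysin sequence reads
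\begin{equation}\label{gysin}
0\to E^{*-2}_{B_{j-1}}(pt)\xrightarrow{\,e_{a_j}\,}E^*_{B_{j-1}}(pt)\to E^*_{B_j}(pt)\to0 .
\end{equation}
This proves regularity.

b) The bundle $T^*M$ has an invariant complex structure, so we have to treat $K^*_T(M^\sigma)$. We use the argument of Atiyah and Bott, as in \cite{HL}. A generic component of the moment map of $M^\sigma$ is a Morse--Bott function with critical set $M^T$. On a component $Y$ of $M^T$, the negative bundle is complex and has no zero weight. Order the characters by a generic linear form. The leading coefficient of the Euler class, in $K^*_T(Y)=R(T)\otimes K^*(Y)$, is then a line bundle up to sign. So the Euler class is not a zero divisor.

It follows, as in Lemma \ref{bruhat}, that $K^*_T(M^\sigma)$ is an iterated extension of the modules $R(T)\otimes K^*(Y)$. In $K$-theory the sequences \eqref{gysin} consist of free abelian groups, so they stay exact after tensoring with $K^*(Y)$. Thus these modules are regular.

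c) Equivariant formality means that $H^*_T(M)$ is free, or equivalently that $\dim H^*(M^T)=\dim H^*(M)$. Since $\dim H^*(M^\sigma)$ lies between these numbers, $H^*_T(M^\sigma)$ is free as well, hence regular. We conclude by the Thom isomorphism.
\end{proof}

\section{Equivariant $K$-theory and cohomology of $T^*_GM$}
\subsection{Generators and relations}
By \eqref{twist}, Theorem \ref{exact} gives a resolution of $K^*_{G,c}(T^*_GM)$ by the groups $K^*_{G_\sigma,c}(T^*M|_{M^\sigma}\times\g)$. This holds for every connected $G$, and for $M$ a real representation or a compact Hamiltonian manifold.

To remove the twist by $\g$, we assume in our statements on $K$-theory that $\rho$ is a character of $T$. This can be arranged by passing to a double cover. Then $\g$ has an invariant spin structure, and a Thom isomorphism.

\begin{theorem}\label{main}
Let $M$ be a compact Hamiltonian $G$-manifold or a complex representation. Then the sequence \eqref{seq}, with $\sigma$ running over the faces in $\ft_+$, is exact.

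In particular, $K^*_{G,c}(T^*_GM)$ is generated by classes $[f,F]$, additive in $f$, where $F\in\Sigma^+_s$ and $f\in K^*_{T,c}(M^T)$. A complete set of relations is obtained from the faces $\sigma\in\Sigma^+_{s-1}$ and the classes $f\in K^*_{G_\sigma,c}(M^\sigma)$ as follows.

i) If $\sigma$ separates two open faces $F,F'\subset\ft_+$, then $[f|_{M^T},F]=[f|_{M^T},F']$.

ii) If $\sigma$ lies in a wall of $\ft_+$ and bounds $F$, then $[f|_{M^T},F]=0$.
\end{theorem}
\begin{proof}
Apply Theorem \ref{exact} with $N=T^*M$. The Thom class of this complex bundle identifies $C^p$ with $\bigoplus_\sigma K^*_{G_\sigma,c}(M^\sigma)$, compatibly with restrictions. Since $\dim G\equiv s$ modulo $2$, Theorem \ref{dual} and the Thom isomorphism for $\g$ identify $K^{*+s}_{G,c}(I_N)$ with $K^*_{G,c}(T^*_GM)$. The relations describe the image of $C^{s-1}$ in $C^s$.
\end{proof}

\begin{example}
Let $G=SU(2)$, and let $V$ be a complex representation with $Y$ as its list of nonzero weights. The faces are the origin and a half line. The complex is the map $R(G)\to R(T)$ given by multiplication by $\nabla_Y=\prod_{a\in Y}(1-e^a)$. As $R(T)=R(G)\oplus R(G)e^\rho$, we get
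$$K^0_{G,c}(T^*_GV)\cong R(G)\oplus R(G)/(\nabla_Y),\qquad K^1_{G,c}(T^*_GV)=0 .$$
\end{example}

\subsection{Pushed symbols}
We now identify the generators. Let $u$ lie in an open face $F$, and set
$$P_u:=\{(x,\xi)\in T^*M\mid\langle\xi,v_u(x)\rangle\geq0\}.$$
The complement of $T^*M|_{M^T}$ in $P_u$ is a bundle of closed half-spaces. So each class $b\in K^*_{T,c}(T^*M|_{M^T})$ extends uniquely to $P_u$. We denote the restriction of this extension to $T^*_TM\subset P_u$ by $\push_F(b)$. We write $\push_F(f)$ when $b$ is the product of $f\in K^*_{T,c}(M^T)$ and the Thom class.

This is the pushed symbol of \cite{At}. Indeed, suppose that $M^T$ is compact, and represent $b$ near $M^T$ by a symbol $b(x,\xi)$ invertible for $\xi\neq0$. Identify vectors and covectors by a metric. Then $b(x,\xi+v_u(x))$ fails to be invertible only where $\xi=-v_u(x)$. Such a point lies in $P_u$ only if $x\in M^T$. So this symbol represents the extension.

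For a $G$-space $Z$, let $\Ind:K^*_{T,c}(Z)\to K^*_{G,c}(Z)$ be Dirac induction, that is, the Gysin map of $G/T\times Z\to Z$ for the spin structure. We choose orientations so that
$$\Ind(e^\lambda)=\frac{\sum_w\epsilon(w)e^{w\lambda}}{\sum_w\epsilon(w)e^{w\rho}} .$$
This formula extends $\Ind$ to infinite sums of characters.

\begin{proposition}\label{gen}
We have $[f,F]=\Ind\big(\push_F(f)|_{T^*_GM}\big)$.
\end{proposition}
\begin{proof}
Let $b$ correspond to $f$, and let $\beta$ be the generator of $K^s_c(F)$ given by the orientation. The part of $P$ lying over the open set $G\cdot F\subset\g$ is $G\times_TP_F$, where $P_F=\{(u,x,\xi)\mid u\in F,\ (x,\xi)\in P_u\}$. The class $\beta\cdot b$ extends uniquely to $P_F$.

The restriction of this extension to $F\times T^*_TM$ is $\beta\cdot\push_F(b)$. To see this, fix $u_0\in F$ and replace $P_u$ by $P_{(1-t)u+tu_0}$, for $0\leq t\leq1$. The half-space argument extends $\beta\cdot b$ to the whole family. Restricting to $[0,1]\times F\times T^*_TM$ gives the equality.

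Therefore, by the construction of the isomorphism in Theorem \ref{dual}, we obtain $[f,F]$ as follows. Regard $\beta\cdot\push_F(b)$ as a class on $G/T\times F\times T^*_GM$, extend it by zero to $\g\times T^*_GM$, and invert the Thom isomorphism of $\g$. Since $G\cdot F\cong G/T\times F$ is a tubular neighborhood of $G/T$ in $\g$, this is the definition of the Gysin map.
\end{proof}

\subsection{The index}
We use two results of \cite[Lecture 4]{At}. The direct image $i_!$ by an embedding preserves the index. Under $T^*_G(G\times_TM)=G\times_TT^*_TM$, the $G$-index of a class is obtained from its $T$-index by ordinary induction of representations.

\begin{lemma}\label{indlemma}
For $c\in K^0_{T,c}(T^*_TM)$ we have
$$\ind_G\Ind(c|_{T^*_GM})=\Ind(\ind_Tc).$$
\end{lemma}
\begin{proof}
For a $G$-manifold $L$ and $0\leq t\leq1$, set
$$\mathcal A_t(L):=\{(\eta,\xi)\in T^*L\times T^*M\mid t\mu_L(\eta)+\mu(\xi)=0\}.$$
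Thus $\mathcal A_0(L)=T^*L\times T^*_GM$ and $\mathcal A_1(L)=T^*_G(L\times M)$.

For $L=G/T$, all these sets are closed in $G\times_T((\g/\ft)^*\times T^*_TM)$. So the product of the Dirac symbol of $G/T$ and $c$ gives classes $c_t$ on them. On $\mathcal A_1(G/T)=G\times_TT^*_TM$ the class $c_1$ is $(S^+-S^-)c$, where $S^\pm$ are the half spin modules of $\g/\ft$. Its index is therefore $\Ind(\ind_Tc)$.

Multiply $c_t$ by the Bott class of $T^*F$, and extend by zero along $G/T\times F\subset\g$. We get classes $c'_t$ on $\mathcal A_t(\g)$, and $c'_1=i_!c_1$. Next, let $\gamma$ be a transversally elliptic symbol representing $\Ind(c|_{T^*_GM})$. Its product with the Bott symbol of $T^*\g$ gives classes $c''_t$ on $\mathcal A_t(\g)$, and $c''_1=i_!\gamma$. By the definition of the topological index along $G/T$, we have $c'_0=c''_0$.

Each of the two families comes from a compactly supported class on the union of the sets $\{t\}\times\mathcal A_t(\g)$. By continuity of $K$-theory, $c'_\varepsilon=c''_\varepsilon$ for some $\varepsilon>0$. Over $[\varepsilon,1]$ this union is a product, as one sees by rescaling $\eta$. Hence $c'_1=c''_1$, and $\gamma$ has the same index as $c_1$.
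\end{proof}

Let $M$ be compact Hamiltonian, and let $f\in K^0_T(M^T)$. The index of $\push_F(f)$ is computed in \cite[Lecture 8]{At} and \cite[\S5]{P1}. It is the series $\theta_F(f)$ obtained from the fixed point expression
$$\sum_{Y\subset M^T}\int_Y\frac{\operatorname{ch}(f)\operatorname{Td}(Y)}{\operatorname{ch}(\lambda_{-1}\nu_Y^*)}$$
by expanding the denominators in the characters which are positive on $F$. Here $Y$ runs over the components, $\nu_Y$ is the normal bundle, and $\operatorname{ch}$ takes values in $R(T)\otimes H^*(Y,\mathbb Q)$. We fix the sign in the definition of $v_u$, which has played no role so far, so that the expansion goes in this direction. Combining Theorem \ref{main}, Proposition \ref{gen} and Lemma \ref{indlemma}, we obtain the following.

\begin{corollary}\label{range}
Let $M$ be a compact Hamiltonian $G$-manifold. The class of any transversally elliptic symbol on $M$ can be written $\sum_F[f_F,F]$, with $f_F\in K^0_T(M^T)$, uniquely up to the relations i) and ii). Its index is
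$$\sum_{F\in\Sigma^+_s}\Ind\theta_F(f_F).$$
Conversely, every such sum is the index of a transversally elliptic symbol on $M$.
\end{corollary}

\subsection{Cohomology}
With rational coefficients we can say exactly when the complex is a resolution. No assumption on $\rho$ is needed.

\begin{theorem}\label{coh}
Let $M$ be compact and oriented, and set $n=\dim M-\dim G/T$. The sequence
\begin{multline*}
0\to H^*_G(M)\to\bigoplus_{\sigma\in\Sigma^+_1}H^*_{G_\sigma}(M^\sigma)\to\cdots\\
\cdots\to\bigoplus_{F\in\Sigma^+_s}H^*_T(M^T)\to H^{*+n}_{G,c}(T^*_GM)\to0
\end{multline*}
is exact if and only if $M$ is equivariantly formal.
\end{theorem}
\begin{proof}
If $M$ is equivariantly formal, we argue as in Theorem \ref{main}, using Proposition \ref{cases} c).

Suppose that the sequence is exact and that $M$ is not equivariantly formal. The complex $D=H^*_T(pt)\otimes_{H^*_G(pt)}C$ has cohomology only in degree $s$. Choose a subtorus $A$ of maximal dimension such that $M^A$ is not equivariantly formal. Let $\q\subset R$ be the ideal of its Lie algebra $\fa$, and let $k=\operatorname{codim}\fa$.

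Apply Lemma \ref{loc} with $J=0$ and $X'=X\cap\fa^\perp$. The smallest face of $X'$ is a subspace which contains $\fa$ and acts trivially on $M^A$. By maximality it is $\fa$, and $Q_\fa\cong H^*_T(M^A)_\q$. The other faces involve only fixed sets of larger subtori. So the other $Q_\phi$ are free, by Lemma \ref{bruhat} applied to $H$.

Thus $Q_\fa$ is a $k$-th syzygy over the regular local ring $R_\q$, of dimension $k$. Hence it is free. Since $H^*_T(M^A)=R\otimes_{H^*_{T/A}(pt)}H^*_{T/A}(M^A)$, the graded module $H^*_{T/A}(M^A)$ is free at the irrelevant ideal, and so is free. This contradicts the choice of $A$.
\end{proof}

\section{The spaces $T^*_TM_{X,\geq i}$ in an even theory}
\subsection{The modules}
We take $G=T$ and use the notation of \cite{dpv2}. Let $X$ be a list of nonzero characters spanning $\ft^*$, and let $M_X$ be the complex representation with these weights. The list $X$ is adapted to $M_X$. A subspace $\underline r\subset\ft^*$ is \emph{rational} if it is spanned by elements of $X$, and $\mathcal S_X(k)$ is the set of rational subspaces of dimension $k$.

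Let $E$ be an even complex stable theory. For a sublist $Y$ set $d_Y:=\prod_{a\in Y}e_a$, and for a face $\sigma$ set $X_\sigma:=X\cap\sigma^\perp$.

\begin{theorem}\label{torus}
Let $\mathcal M(X):=E^*_{T,c}(T^*_TM_X)$.

a) The module $\mathcal M(X)$ has a free resolution over $E^*_T(pt)$ with one generator $g_\sigma$ for each face, and differential
$$g_\sigma\mapsto\sum_\tau[\sigma:\tau]\,d_{X_\sigma\setminus X_\tau}\,g_\tau .$$
In particular it is generated by the $g_F$, with the relations $d_{X_\sigma}(g_F-g_{F'})=0$ for each wall $\sigma$ between two open faces $F,F'$.

b) For $1\leq i\leq s$, extension by zero is an isomorphism
$$E^*_{T,c}(T^*_TM_{X,\geq i})\cong\{f\in\mathcal M(X)\mid d_{X\setminus\underline t}\,f=0\ \text{ for all }\underline t\in\mathcal S_X(i-1)\}.$$
\end{theorem}
\begin{proof}
a) Apply Theorems \ref{dual} and \ref{exact} with $N=T^*M_X$. We have $N_\sigma=M_{X_\sigma}\times M_X^*$, and we take for $g_\sigma$ the product of the Thom classes of its weight spaces.

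b) The Lie algebras of the stabilizers are the spaces $\underline r^\perp$, with $\underline r$ rational. The corresponding stratum $M^f_{\underline r}$ consists of the vectors whose nonzero coordinates have weights spanning $\underline r$. Theorem \ref{split} gives a decomposition of $R$-modules $\mathcal M(X)=\bigoplus_{\underline r}\mathcal D_{\underline r}$. Since $T^*M_X$ is a trivial complex bundle, $\mathcal D_{\underline r}$ is a shift of $E^*_{T,c}(M^f_{\underline r})$. We have to characterize the sum of the $\mathcal D_{\underline r}$ with $\dim\underline r\geq i$.

If $\underline r\not\subset\underline t$, the projection $M^f_{\underline r}\to M_{X\setminus\underline t}$ misses the origin. Hence the Euler class $d_{X\setminus\underline t}$ annihilates $\mathcal D_{\underline r}$. This gives one inclusion.

For the other, we show that $e_a$ is injective on $\mathcal D_{\underline r}$ when $a\notin\underline r$. Let $D$ be the complex of the manifold $M_{X\cap\underline r}$, formed with the adapted list $X$. It has cohomology only in degree $s$. By Theorem \ref{split}, a shift of $\mathcal D_{\underline r}$ is a summand of $H^s(D)$. Suppose that $e_a$ kills a nonzero $h\in H^s(D)$, and take $\q$ as in Lemma \ref{depth}. Then $a\in\fa^\perp$. The list $X'=X\cap\underline r\cap\fa^\perp$ is sufficient at $\q$, and its span does not contain $a$. So $\dim\langle X'\rangle<\operatorname{codim}\fa$, and Lemma \ref{depth} gives $s\geq s+1$, which is absurd.

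Now let $f=\sum f_{\underline r}$ satisfy the equations. If $\dim\underline r<i$, choose $\underline t\in\mathcal S_X(i-1)$ containing $\underline r$. Then $d_{X\setminus\underline t}$ is injective on $\mathcal D_{\underline r}$, so $f_{\underline r}=0$.
\end{proof}

In cohomology and $K$-theory, the equations in b) are the differential and difference equations of \cite{dpv2} and \cite{dpv1}.

\subsection{Splines}
For an open face $F$, split $X=X_+\cup X_-$ according to the sign on $F$. Let $T^F_X$ be $(-1)^{|X_-|}$ times the multivariate spline of the list $(X_+,-X_-)$. It is proved in \cite{dpv2} that these distributions generate the $S[\ft^*]$-module $\tilde{\mathcal G}(X)$, and that the infinitesimal index is an isomorphism of $H^*_{T,c}(T^*_TM_X,\mathbb R)$ onto this module.

\begin{corollary}
All relations among the $T^F_X$, with coefficients in $S[\ft^*]$, follow from the relations
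$$\partial_{X_\sigma}(T^F_X-T^{F'}_X)=0,$$
where $\sigma$ is a wall between $F$ and $F'$. The complex of Theorem \ref{torus} a) is the minimal free resolution of $\tilde{\mathcal G}(X)$. Its $j$-th Betti number is the number of faces of codimension $j$ of the arrangement.
\end{corollary}
\begin{proof}
We have $\partial_{X_\sigma}T^F_X=T^F_{X\setminus X_\sigma}$, and the elements of $X\setminus X_\sigma$ have the same signs on $F$ and $F'$. So the relations hold, and $g_F\mapsto T^F_X$ defines a surjection $\mathcal M(X)\to\tilde{\mathcal G}(X)$. These two finitely generated modules are isomorphic, so the surjection is bijective. The resolution is minimal because $X_\sigma\setminus X_\tau$ is nonempty whenever $\sigma$ is a proper face of $\bar\tau$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} Allday C., Franz M., Puppe V., Equivariant cohomology, syzygies and orbit structure, {\it Trans. Amer. Math. Soc.} {\bf 366} (2014), 6567--6589.

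\bibitem{At2} Atiyah M., Bott periodicity and the index of elliptic operators, {\it Quart. J. Math. Oxford} {\bf 19} (1968), 113--140.

\bibitem{At} Atiyah M., {\it Elliptic operators and compact groups}, Lecture Notes in Math. 401, Springer, 1974.

\bibitem{CM} Cavazzani F., Moci L., Geometric realizations and duality for Dahmen--Micchelli modules and De Concini--Procesi--Vergne modules, arXiv:1303.0902.

\bibitem{Co} Comeza\~na G., Calculations in complex equivariant bordism, Chapter XXVIII of May J. P., {\it Equivariant homotopy and cohomology theory}, CBMS 91, Amer. Math. Soc., 1996.

\bibitem{Da} Davison B., The critical CoHA of a quiver with potential, {\it Quart. J. Math.} {\bf 68} (2017), 635--703.

\bibitem{dpv1} De Concini C., Procesi C., Vergne M., Vector partition functions and index of transversally elliptic operators, {\it Transform. Groups} {\bf 15} (2010), 775--811.

\bibitem{dpv2} De Concini C., Procesi C., Vergne M., Infinitesimal index: cohomology computations, {\it Transform. Groups} {\bf 16} (2011), 717--735.

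\bibitem{Fr} Franz M., Syzygies in equivariant cohomology for non-abelian Lie groups, in {\it Configuration spaces}, Springer INdAM Series 14, 2016.

\bibitem{HL} Harada M., Landweber G., Surjectivity for Hamiltonian $G$-spaces in $K$-theory, {\it Trans. Amer. Math. Soc.} {\bf 359} (2007), 6001--6025.

\bibitem{KS} Kashiwara M., Schapira P., {\it Sheaves on manifolds}, Grundlehren 292, Springer, 1990.

\bibitem{Ka} Kawakami T., Nash $G$ manifold structures of compact or compactifiable $C^\infty$ $G$ manifolds, {\it J. Math. Soc. Japan} {\bf 48} (1996), 321--331.

\bibitem{P1} Paradan P.-E., Localization of the Riemann--Roch character, {\it J. Funct. Anal.} {\bf 187} (2001), 442--509.

\bibitem{P2} Paradan P.-E., On the structure of $K_G(T_GM)$, arXiv:1209.3852.

\bibitem{PS} Park D. H., Suh D. Y., Linear embeddings of semialgebraic $G$-spaces, {\it Math. Z.} {\bf 242} (2002), 725--742.

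\bibitem{PSz} Peskine C., Szpiro L., Dimension projective finie et cohomologie locale, {\it Publ. Math. IH\'ES} {\bf 42} (1973), 47--119.

\end{thebibliography}
\end{document}
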